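# A Coherence Theorem for Manifold Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that manifold diagrams compute free $(\infty,n)$-categories in every dimension. For any diagrammatic computad, the labelled diagrams and their isotopies form a complete $n$-fold Segal space without any localisation. This construction is an equivalence between diagrammatic computads and $(\infty,n)$-categories built by freely attaching cells. Our diagrams are defined by a finite condition on trusses, and the generators need not be generic or acyclic. As consequences, we characterise free $(\infty,n)$-categories by unique lifting of factorisations and show that diagrammatic computads form a presheaf $\infty$-category.

## 1 Introduction

A graphical calculus rests on two facts. Diagrams up to isotopy should form a categorical structure, and this structure should be the free one on the labels. Joyal and Street proved both facts for string diagrams [JS91].

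Heidemann developed such a calculus for $(\infty,n)$-categories [Hei24]. Its labels are specified by a *diagrammatic computad* $\Sigma$, an isotopy invariant sheaf on a category of manifold diagrams. His main theorem states that the diagrams labelled in $\Sigma$ form an $n$-uple Segal space. Localising to impose globularity and completeness gives an $(\infty,n)$-category $\mathbb F(\Sigma)$, and $\mathbb F$ has a right adjoint [Hei24, §4.4]. This leaves three questions open. Does the localisation change the spaces of diagrams? Is the result free in the usual sense of attaching cells? Which free $(\infty,n)$-categories arise?

We answer these questions for a combinatorial category $\mathbb M^n$ of manifold diagrams. Write $\mathbb D(\Sigma)$ for the $n$-simplicial space of diagrams labelled in $\Sigma$. Theorem 4.5.3 shows that $\mathbb D(\Sigma)$ is already globular and complete, and that it defines an equivalence
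$$\mathbb D:\mathrm{Cptd}_n\xrightarrow{\ \simeq\ }\mathrm{Cell}_n$$
onto the $\infty$-category of all $(\infty,n)$-categories built by attaching cells, with generator-preserving maps. In particular, the space of $n$-cells of every free $(\infty,n)$-category is the classifying space of its labelled manifold diagrams and their isotopies. The theorem also characterises free $(\infty,n)$-categories by a lifting property, and it shows that $\mathrm{Cptd}_n$ is a presheaf $\infty$-category. In [Hei24] diagrammatic computads are shown to form an $\infty$-topos of sheaves.

Our category of diagrams differs from Heidemann's in one deliberate respect. He requires the local models of a diagram to be stable under perturbation, and isotopies to preserve them up to framed isomorphism. We impose no stability condition, and we let an isotopy deform the link of a stratum, transporting its label as it does so (Example 4.5.4). The definitions of $\mathrm{Cptd}_n$ and $\mathbb D$ are otherwise his. We do not prove a comparison between the two categories of diagrams, and we use none of his geometric results.

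After the preliminaries in §2 and §3, we describe the attachment of top-dimensional cells as a Segalification in §4.1. The central step is in §4.2: every cell of a free $(\infty,n)$-category has a weakly contractible category of decompositions into generators along trusses. In §4.3 we identify the trusses that occur as the manifold diagrams. We establish isotopy invariance in §4.4 and assemble the main theorem in §4.5.

### 1.1 Related Work

Trusses and manifold diagrams originate in the work of Dorn and Douglas [DD21, DD22] and in the zigzag construction of Reutter and Vicary [RV19]. Evaluating Segal spaces on trusses is due to Heidemann, and Lemmas 3.2.2 and 3.2.4 are versions of results in [Hei24, §4.1].

Barkan and Steinebrunner express the $n$-fold Segalification of a reduced $n$-simplicial space as an iterated colimit over necklaces [BS23]. Their formula applies to arbitrary presentations, whereas ours exploits freeness to decompose cells into generators. For grids, Proposition 4.1.2 is a case of their theorem. Lemma 4.2.6 follows their strategy of showing that a colimit is both Segal and locally equivalent to the given object. Lemma 4.2.5 is a hammock argument in the style of [DK80].

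The pasting theorems of Campion [Cam23] and Chanavat [Cha26] show that strict computads satisfying acyclicity conditions remain free as $(\infty,n)$-categories. We allow all attaching maps, so the spaces of cells need not be discrete. For a single generator with trivial boundary they are configuration spaces, for which Ayala and Hepworth gave a related combinatorial model [AH14].

Guetta proved that a strict $\omega$-category with a discrete Conduché functor to a free one is free [Gue18]. Lemma 4.4.2 is the homotopical counterpart, and such functors of $(\infty,\omega)$-categories are studied in [Lou24]. Strict $3$-computads do not form a presheaf category [MZ08]. The presheaf property is known for non-unital polygraphs [Hen17], for free precategories [FM22], whose proof also uses the Conduché property, and for computads of Batanin–Leinster $\omega$-categories [DFMRV22]. Our last step is a form of the gluing argument of [CJ95].

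## 2 Background

### 2.1 Classifying Spaces

**2.1.1.** We write $\mathrm P(\mathcal A)$ for the space-valued presheaves on an $\infty$-category $\mathcal A$ and $|\mathcal A|$ for its classifying space. A functor is a *weak equivalence* if it induces an equivalence of classifying spaces. We use the following standard facts [Lur09].

(a) Natural transformations induce homotopies, so adjoint functors are weak equivalences.

(b) For a cartesian or cocartesian fibration, the classifying space of the total category is the colimit of those of the fibres. If all transport functors are weak equivalences, then $|-|$ preserves every pullback of the fibration. In particular, $|-|$ preserves the fibres of a functor to a space.

(c) A functor $\mathcal A\to\mathcal B$ is a weak equivalence if every comma category $b/\mathcal A$ is weakly contractible.

### 2.2 Segal Spaces with Weights

**2.2.1.** Let $L$ be the localisation of simplicial spaces onto Segal spaces. It preserves finite products [Rez01, Theorem 7.1], does not change $0$-simplices, and is computed fibrewise over a constant simplicial space.

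A *weighting* of a simplicial space $H$ is a map to the nerve $B\mathbb N$ of the additive monoid $\mathbb N$. The weight of a $p$-simplex is that of its *long edge*, from $0$ to $p$. We write $H^{\le w}$ for the simplices of weight at most $w$. Let $L_w$ be the localisation of $\mathrm P(\Delta)_{/B\mathbb N^{\le w}}$ at the spine inclusions of its simplices. We call the local objects *$w$-Segal*.

**2.2.2 Lemma.** *For every weighted simplicial space $H$ we have $(LH)^{\le w}\simeq L_w(H^{\le w})$.*

*Proof.* In both localisations we may replace the spine inclusions by the inclusions $\Delta^{[0,k-1]}\cup\Delta^{[1,k]}\subset\Delta^k$ for $k\ge2$, which have the same local objects. Every simplex outside this union has the same weight as $\Delta^k$. Hence $(-)^{\le w}$ sends such an inclusion to itself or to an isomorphism. It also preserves colimits, so $H^{\le w}\to(LH)^{\le w}$ is an $L_w$-equivalence. Its target is $w$-Segal. ∎

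**2.2.3 Lemma.** *Let $\Delta^q$ be weighted and let $\Phi$ be a presheaf on the poset of intervals in $[q]$. Let $H_\Phi\to\Delta^q$ have fibre $\Phi([\alpha(0),\alpha(p)])$ over $\alpha:[p]\to[q]$. Suppose that $\Phi$ is empty on intervals of weight greater than $w$, and contractible on all other intervals of length at most $1$. Then $H_\Phi\to(\Delta^q)^{\le w}$ is an $L_w$-equivalence.*

*Proof.* Let $\Phi^\circ$ agree with $\Phi$ on intervals of length at most $1$ and be empty elsewhere. Both $H_\Phi$ and $H_{\Phi^\circ}$ preserve colimits in $\Phi$. When $\Phi$ is represented by an interval $J$, the map $H_{\Phi^\circ}\to H_\Phi$ is the spine inclusion of $\Delta^J$. So this map is an $L_w$-equivalence for every presheaf supported on intervals of weight at most $w$. Apply this to $\Phi$ and to the terminal such presheaf. ∎

### 2.3 Cell Complexes

**2.3.1.** Let $\mathrm{Seg}_n$ be the $\infty$-category of $n$-fold Segal spaces. These are the presheaves $D$ on $\Delta^n$ that are Segal in each variable and for which every $D(k_1,\dots,k_{j-1},0,-,\dots,-)$ is constant. The $(\infty,n)$-categories are the *complete* ones, for which every Segal space $D(1,\dots,1,\bullet,0,\dots,0)$ is complete.

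Fixing the **last** variable gives objects $D_k\in\mathrm{Seg}_{n-1}$. The functor $D\mapsto D_0$ is right adjoint to the inclusion of $\mathrm{Seg}_{n-1}$ as the objects constant in that variable. The spaces of $j$-cells and of parallel pairs are
$$c_j(D)=D(\underbrace{1,\dots,1}_{j},0,\dots,0),\qquad \mathrm{Par}_0=*,\qquad \mathrm{Par}_{j+1}=c_j\times_{\mathrm{Par}_j}c_j .$$
Equivalences are detected on cells. We regard $j$-cells as $n$-cells by taking identities.

The *coskeleton* $D^\flat$ has the same cells as $D$ below dimension $n$, and $c_n(D^\flat)=\mathrm{Par}_n(D)$. It is a point for $n=0$ and the Čech nerve of $D_0\to(D_0)^\flat$ for $n>0$. There is a natural map $D\to D^\flat$.

**2.3.2 Definition.** Given $B\in\mathrm{Seg}_m$ and a map of spaces $G\to\mathrm{Par}_m(B)$, let $B[G]_m$ be the pushout in $\mathrm{Seg}_m$ that attaches a $G$-indexed family of $m$-globes along their boundaries. Thus a map $B[G]_m\to D$ is a map $B\to D$ together with a lift of $G\to\mathrm{Par}_m(D)$ to $c_m(D)$.

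A *$0$-dimensional cell complex* is a space $G_0$. An *$n$-dimensional cell complex* is an object $B[G_n]_n$, where $B$ is an $(n-1)$-dimensional cell complex. The points of $G_m$ are the *generators of degree $m$*. We write $\mathrm{Cell}_n$ for the $\infty$-category of $n$-dimensional cell complexes and those maps that send generators to generators of the same degree.

**2.3.3.** We will see in Proposition 4.1.3 that each $G_m$ is a union of components of $c_n$. By the universal property, $\mathrm{Cell}_n$ is therefore the $\infty$-category of triples consisting of $B\in\mathrm{Cell}_{n-1}$, a space $G$ and a map $G\to\mathrm{Par}_n(B)$. It has a terminal object $\Omega$, for which $G_m(\Omega)=\mathrm{Par}_m(\Omega)$ for all $m\le n$.

The same proposition shows that cell complexes are complete. It therefore makes no difference whether the pushouts are formed in $\mathrm{Seg}_n$ or among $(\infty,n)$-categories.

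## 3 Trusses

### 3.1 Bounded Trusses

**3.1.1.** For a category $\mathcal A$, we recall the category $\mathrm T(\mathcal A)$ of [Hei24, §3.3]. An object is a zigzag
$$T=(R_0\leftarrow S_1\to R_1\leftarrow\cdots\leftarrow S_q\to R_q)$$
of *length* $q\ge0$, with *regular slices* $R_i$ and *singular slices* $S_i$. A map $T\to T'$ consists of an order-preserving $\alpha:[q]\to[q']$ and components
$$R_i\to R'_{\alpha(i)},\qquad S_i\to R'_j\ \ (\alpha(i-1)\le j\le\alpha(i)),\qquad S_i\to S'_j\ \ (\alpha(i-1)<j\le\alpha(i))$$
that commute with the maps in both zigzags.

We write $A\times[p]$ for the constant zigzag of length $p$. A map $A\times[p]\to T$ over $\alpha$ is a cone from $A$ to the part of $T$ between $\alpha(0)$ and $\alpha(p)$.

**3.1.2 Definition.** Let $\mathbb T^0$ be the terminal category, whose only map is both active and inert. An *$n$-truss* is a zigzag of active maps in $\mathbb T^{n-1}$, and $\mathbb T^n\subset\mathrm T(\mathbb T^{n-1})$ is the full subcategory of $n$-trusses. A map is *active*, written $\rightsquigarrow$, if $\alpha$ preserves endpoints and all components are active. It is *inert* if $\alpha$ is the inclusion of an interval and the components between corresponding slices are inert.

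These are the open trusses of [Hei24] in which no stratum enters from the side.

**3.1.3.** By induction, every map $X\to T$ factors uniquely as an active map followed by an inert map from its *image*. To form the image, restrict $T$ to the range of $\alpha$ and replace each slice by the image of any component that lands in it. The choice does not matter, because the sources of these components are consecutive slices of $X$, joined by active maps. This gives a factorisation system on $\mathbb T^n$.

The *grids* $\boxplus k=*\times[k_1]\times\dots\times[k_n]$ define a fully faithful functor $\boxplus:\Delta^n\to\mathbb T^n$. Every truss receives a unique active map from $\mathbf 1_n=\boxplus(1,\dots,1)$.

**3.1.4.** The $0$-truss has one *point*, which is a *vertex*. The points of an $n$-truss are the points of its slices, and its vertices are the vertices of its singular slices. The only *$n$-slice* of $T$ is $T$ itself. For $j<n$ its *$j$-slices* are the $j$-slices of its slices. Let $s(x)$ be the largest $j$ such that $x$ is a vertex of its $j$-slice.

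Each point $x$ determines a map $\iota_x:\mathbf 1_n\to T$ recursively. If $x\in R_i$, it is the cone $\iota_x:\mathbf 1_{n-1}\to R_i$ over the interval $[i,i]$. If $x\in S_i$, it is the cone determined by $\iota_x:\mathbf 1_{n-1}\to S_i$ over $[i-1,i]$.

For $f:X\to T$ and $x\in X$, we write $T_{f,x}$ for the image of $f\iota_x$. The *atom* at $x\in T$ is $T_x=T_{\mathrm{id},x}$. We order points by $x\le y$ if $y\in T_x$. Inert maps commute with the maps $\iota_x$ and are inclusions of upwards closed subsets.

**3.1.5 Observation.** Let $X\rightsquigarrow T$ be an active map from a grid. Cut $X$ in one direction into grids $X'$ and $X''$ that meet in the grid $X'''$. Then their images satisfy $T'\cup T''=T$ and $T'\cap T''=T'''$. For the last direction this is immediate from 3.1.3. For the other directions it follows by induction in each slice.

### 3.2 Trusses with Labels

**3.2.1 Definition.** For $D\in\mathrm{Seg}_n$, the space of *labellings* of a truss $T$ is
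$$D(T)=\mathrm{Map}(\mathbb T^n(\boxplus-,T),D).$$
This is right Kan extension along $\boxplus$, so it embeds $\mathrm{Seg}_n$ fully faithfully in $\mathrm P(\mathbb T^n)$. We have $D(A\times[p])=D_p(A)$, and we call the points of $D_1(A)$ *edges*.

The *composite* $\mathrm{comp}(\lambda)\in c_n(D)$ of a labelling is its restriction along $\mathbf 1_n\rightsquigarrow T$. Its *label* at a point is $\lambda(x)=\iota_x^*\lambda$. This is an identity on an $s(x)$-cell: if $s(x)<n$, then $\iota_x$ factors through a grid with a zero in position $s(x)+1$.

**3.2.2 Lemma.** *There is an equivalence*
$$D(T)\simeq D_0(R_0)\times_{D_0(S_1)}D_1(S_1)\times_{D_0(S_1)}D_0(R_1)\times_{D_0(S_2)}\cdots\times_{D_0(S_q)}D_0(R_q).\tag{1}$$

*Proof.* Fix $j\in\Delta^{n-1}$. By 3.1.1, the simplicial set $\mathbb T^n(\boxplus j\times[\bullet],T)$ is the nerve of the free category on the graph with vertices $\coprod_i\mathrm{Hom}(\boxplus j,R_i)$ and edges $\coprod_i\mathrm{Hom}(\boxplus j,S_i)$. The inclusion of a graph into this nerve is an $L$-equivalence. Since $D$ is Segal in the last variable, $D(T)$ is the space of maps out of the graph, which is (1). ∎

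**3.2.3 Lemma.** *If $D\to D'$ is an equivalence on cells of dimension less than $n$, then $D(T)\to D'(T)$ is the base change of $\prod_x c_n(D)\to\prod_x c_n(D')$, where $x$ ranges over the vertices of $T$.*

*Proof.* The case $n=0$ is trivial. Otherwise $D_0\to D_0'$ is an equivalence. Use (1) and apply the induction hypothesis to $D_1\to D_1'$. ∎

**3.2.4 Lemma.** *We have $D(T)\simeq\lim_{x\in T}D(T_x)$.*

*Proof.* The points of the regular slices form an upwards closed subset. By induction, the limit over this subset is $\prod_iD_0(R_i)$.

A fibre of the map from the whole limit to this product is a limit over the points $x$ of the singular slices. The term at $x\in S_i$ is a fibre of the restriction from $D(T_x)$ to the two regular slices of $T_x$. By (1), this is a fibre of $D_1((S_i)_x)\to D_0((S_i)_x)^2$. By induction, the limit over $x\in S_i$ is a fibre of $D_1(S_i)\to D_0(S_i)^2$. Now compare with (1) for $T$. ∎

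**3.2.5 Definition.** Given $D\to D'$ and $\lambda\in D'(T)$, let $\mathrm{Lift}(\lambda)$ be the fibre of $D(T)\to D'(T)$ over $\lambda$. The map $D\to D'$ is *Conduché* if $\mathrm{Lift}(\lambda)\to\mathrm{Lift}(f^*\lambda)$ is an equivalence for every active map $f$ between grids and every $\lambda$.

**3.2.6 Lemma.** *A Conduché map has this property for all active maps of trusses.*

*Proof.* By two-out-of-three it suffices to treat $\mathbf 1_n\rightsquigarrow T$. This factors as $\mathbf 1_n\rightsquigarrow\mathbf 1_{n-1}\times[q]\rightsquigarrow T$, where $q$ is the length of $T$. The first map is between grids. For the second, use (1) and the induction hypothesis for $D_0\to D'_0$ and $D_1\to D'_1$. ∎

## 4 Diagrams in Free Higher Categories

Throughout, $C=B[G]_n$ is an $n$-dimensional cell complex. All inductions on $n$ range over all cell complexes and start from the trivial case $n=0$.

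### 4.1 Attaching Cells

**4.1.1 Construction.** Each $g\in G$ has a source and a target, which are parallel $(n-1)$-cells of $B$. Let $Y$ be the pushout of
$$B\longleftarrow B[G\times\partial\Delta^1]_{n-1}\longrightarrow B[G\times\Delta^1]_{n-1}$$
in simplicial objects of $\mathrm{Seg}_{n-1}$, where the left map selects sources and targets. Then
$$Y_k=B[kG]_{n-1},$$
with one copy of $G$ for each of the $k$ non-constant maps $[k]\to[1]$. Thus $Y_k$ is an $(n-1)$-dimensional cell complex with top generators $G_{n-1}\sqcup kG$.

For $D\in\mathrm{Seg}_n$, a map $Y\to D$ is a map $B\to D_0$ together with a lift of $G\to\mathrm{Par}_n(D)$ to $c_n(D)$. So we obtain a map $Y\to C$ that is universal among maps to $n$-fold Segal spaces. Put $H=c_{n-1}(Y_\bullet)$.

**4.1.2 Proposition.** *For every $(n-1)$-truss $S$ we have $C_\bullet(S)\simeq L\,Y_\bullet(S)$. In particular $C_0\simeq B$ and $c_{n-1}(C_\bullet)\simeq LH$.*

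*Proof.* By induction, all $Y_k$ have the same cells as $B$ below dimension $n-1$, so they share the coskeleton $B^\flat$. By Lemma 3.2.3, the fibres of $Y_\bullet(S)\to B^\flat(S)$ are products $\prod_xH_x$, indexed by the vertices of $S$, of fibres of $H\to\mathrm{Par}_{n-1}(B)$. By 2.2.1, the fibres of $LY_\bullet(S)\to B^\flat(S)$ are the products $\prod_xLH_x$.

Let $Y'$ be obtained from $Y$ by applying $L$ in the last variable. Cutting a grid partitions its vertices, and a grid with a zero index has no vertices. So $Y'$ inherits the remaining Segal and constancy conditions from $B^\flat$, and the universal property gives $Y'\simeq C$. Finally, Lemma 3.2.3 for $C_k\to B^\flat$ shows that $C_\bullet(S)\to B^\flat(S)$ has fibres $\prod_xLH_x$ for every $S$. ∎

Let $B^n\mathbb N$ have a single cell in each dimension below $n$, and $\mathbb N$ as its $n$-cells, composed by addition. A summand $G''$ of $G$ defines a map $C\to B^n\mathbb N$ that sends $G''$ to $1$ and the other generators to $0$. We call its value on an $n$-cell the *$G''$-weight*, or simply the *weight* when $G''=G$.

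The weight of a labelling is that of its composite. It is preserved by restriction along active maps, and by (1) it is the sum of the weights at the vertices. This gives weightings of $C_\bullet(S)$ and $Y_\bullet(S)$.

**4.1.3 Proposition.**

1. *If $G=G'\sqcup G''$, then $c_n(B[G']_n)\to c_n(C)$ is the inclusion of the cells of $G''$-weight $0$. In particular, the cells of weight $0$ are the identities.*
2. *The map $Y_p\to C_p$ is an equivalence on $(n-1)$-cells of weight at most $1$.*
3. *The map $G_0\sqcup\dots\sqcup G_n\to c_n(C)$ is an inclusion of components.*
4. *$C$ is complete.*

*Proof.* (1) Weight $H$ by $G''$. The weight of a point of $H_k$ is then its $kG''$-weight as a cell of $Y_k$. By induction, $H^{\le0}$ is the simplicial space $H$ associated to $B[G']_n$. Apply Lemma 2.2.2 with $w=0$ and Proposition 4.1.2.

(2) Weight $H$ by $G$ and apply (1) to $Y_k$. The simplices of weight $0$ are exactly those that come from $B$. The simplices of weight $1$ whose $i$th edge carries the weight are identified with the edges of weight $1$ by the $i$th inclusion $Y_1\to Y_k$, which is a degeneracy map. Hence $H^{\le1}$ is $1$-Segal, and Lemma 2.2.2 gives $H^{\le1}\simeq(LH)^{\le1}$.

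(3) By induction, $G$ is a union of components of $c_{n-1}(Y_1)$ of weight $1$, and the lower generators form a union of components of $c_{n-1}(B)$. Apply (2) and (1).

(4) An invertible $n$-cell has weight $0$. By (1), $c_{n-1}(C_\bullet)$ is therefore complete. The other completeness conditions concern $C_0\simeq B$. ∎

### 4.2 Factorisation into Generators

**4.2.1 Definition.** A labelling $\mu\in C(T)$ is *reduced* if every label $\mu(x)$ is a generator. We write $d(x)$ for its degree, so that $d(x)\le s(x)$.

For any $\lambda\in C(X)$, let $\mathrm{Fact}(X,\lambda)$ be the $\infty$-category of active maps of labelled trusses $(X,\lambda)\rightsquigarrow(T,\mu)$ with $\mu$ reduced. It is a full subcategory of the undercategory of $(X,\lambda)$ in the category of elements of $C$.

**4.2.2 Observation.** Call $\sigma\in C_p(S)$ *thin* if its long edge has weight at most $1$ at every vertex of $S$. By Lemma 3.2.3 and Proposition 4.1.3, the map $Y_p(S)\to C_p(S)$ is an equivalence on thin labellings, and edges of weight $0$ are degenerate.

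Call an edge *reduced* if all its labels are generators of $C$. Then the reduced labellings in $Y_p$ correspond exactly to those $\sigma$ whose long edge is reduced. A labelling of an $n$-truss is reduced if and only if its regular slices are reduced in $B$ and its singular slices carry reduced edges. Viewed in $Y_1$, such an edge has degrees $\min(d,n-1)$.

**4.2.3 Theorem.** *For every labelling $\lambda\in C(X)$, the $\infty$-category $\mathrm{Fact}(X,\lambda)$ is weakly contractible.*

*Proof.* By induction on $n$, this follows from Lemmas 4.2.5 and 4.2.6 below. ∎

For the rest of §4.2 we assume the theorem in dimension $n-1$. For an edge $e\in C_1(S)$, put $Z(e)=\mathrm{Fact}(S\times[1],e)$. Let $F^-(e)$ and $F^+(e)$ be the categories of factorisations in $B$ of its source and target. Both are weakly contractible. Taking the two end slices defines a functor
$$\pi:Z(e)\to F^-(e)\times F^+(e).$$

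We will use the following *replacement of ends*. Let $T$ be a labelled truss of positive length, and let $R_0\rightsquigarrow R_0'$ and $R_q\rightsquigarrow R_q'$ be labelled active maps. Substituting the new end slices gives a map $T\rightsquigarrow T'$. By 3.1.1 and (1), a labelled active map out of $T'$ is a labelled active map out of $T$ together with factorisations of its two end components through $R'_0$ and $R'_q$.

**4.2.4 Lemma.** *If the edge $e$ is reduced, then $Z(e)$ is weakly contractible.*

*Proof.* Replacing the ends of $S\times[1]$ sends a pair $(R,R')$ to the zigzag $R\leftarrow S\to R'$, which is reduced. This defines a left adjoint of $\pi$. ∎

**4.2.5 Lemma.** *Let $(X,\lambda)$ have edges $e_1,\dots,e_p$ on its singular slices. Then the restriction $\mathrm{Fact}(X,\lambda)\to\prod_iZ(e_i)$ is a weak equivalence.*

*Proof.* Cut a factorisation at the images of the regular slices $R_i$ of $X$. By (1), this gives a pullback square
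$$\begin{array}{ccc}\mathrm{Fact}(X,\lambda)&\longrightarrow&\prod_{i=1}^pZ(e_i)\\ \downarrow&&\downarrow\\ \prod_{i=0}^p\mathrm{Fact}(R_i,\lambda|_{R_i})&\longrightarrow&\prod_{i=1}^pF^-(e_i)\times F^+(e_i).\end{array}$$
Both lower corners are weakly contractible, so it suffices to show that $|-|$ preserves this pullback. We consider each factor $\pi:Z\to F^-\times F^+$ separately.

Let $T\in Z$, and let $u:R\to R_0$ be a map in $F^-$ to its first slice. Let $u*T$ be obtained by putting the level $R\leftarrow R\xrightarrow{u}R_0$ in front of $T$. Collapsing this level is a natural map $u*T\to T$, along which we pull back the labelling. The result is reduced, because the new level carries an identity edge.

Let $Z^+\subset Z$ consist of the trusses of positive length. The functor $T\mapsto\mathrm{id}*T$ lands in $Z^+$. Both this functor and its natural map to the identity lie over $F^-\times F^+$. So every base change of $Z^+\subset Z$ is a weak equivalence, and we may replace $Z$ by $Z^+$.

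By replacement of ends, $Z^+\to F^-\times F^+$ is a cocartesian fibration. The transport $u_!$ along $(u,\mathrm{id})$ has homotopy inverse $u*(-)$, as witnessed by the natural maps
$$u_!(u*T)\to T,\qquad u*(u_!T)\leftarrow\mathrm{id}*T\to T .$$
The other end is symmetric. The claim now follows from 2.1.1(b). ∎

**4.2.6 Lemma.** *For every edge $e$, the $\infty$-category $Z(e)$ is weakly contractible.*

*Proof.* We use induction on the weight. Fix $w$ and assume the claim for all edges of weight less than $w$, on all $(n-1)$-trusses. Fix an $(n-1)$-truss $S$, and let $\mathcal A$ be the category of active maps $S\rightsquigarrow A$. Let $\mathcal Z$ be the $\infty$-category of objects $T$ of $\mathrm T(\mathcal A)$ equipped with a reduced labelling of the underlying $n$-truss. Its maps may lie over any map of $\Delta$. We write $q(T)$ for the length of $T$.

*Step 1: the Segal space of diagrams.* Define the simplicial space
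$$W=\operatorname*{colim}_{T\in\mathcal Z}\Delta^{q(T)} .$$
Thus $W_p$ is the classifying space of pairs $(T,\alpha:[p]\to[q(T)])$. Such a pair determines a map $S\times[p]\to T$, so pulling back labels gives $W\to C_\bullet(S)$.

Discarding the part of $T$ outside $[\alpha(0),\alpha(p)]$ is a coreflection onto the pairs for which $\alpha$ preserves endpoints. Hence the fibre of $W_p$ over $\sigma\in C_p(S)$ is $|\mathrm{Fact}(S\times[p],\sigma)|$. By Lemma 4.2.5, $W_0\simeq C_0(S)$ and $W$ is a Segal space. We must show that $W^{\le w}\to C_\bullet(S)^{\le w}$ is an equivalence.

*Step 2: small cones.* Call $\sigma\in C_p(A)$ *small* if its long edge is either thin of weight less than $w$, or reduced of weight $w$. Simplicial operators preserve smallness. Indeed, any edge of a small $\sigma$ is thin. If such an edge has weight $w$, then the rest of $\sigma$ has weight $0$ and is degenerate, so the edge is equivalent to the long edge.

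Let $\mathcal Y_p$ be the $\infty$-category of objects $A\in\mathcal A$ equipped with a small $\sigma\in C_p(A)$. Let $\mathcal U_p$ be the $\infty$-category of triples consisting of $A\in\mathcal A$, $T\in\mathcal Z$ and a map $A\times[p]\to T$ in $\mathrm T(\mathcal A)$ for which the pulled back labelling is small. Put $U_p=|\mathcal U_p|$. Forgetting $A$ or $T$ gives a commutative square of simplicial spaces
$$\begin{array}{ccc}U&\longrightarrow&W^{\le w}\\ \downarrow&&\downarrow\\ |\mathcal Y_\bullet|&\longrightarrow&C_\bullet(S)^{\le w}.\end{array}$$

*Step 3: the left map is an equivalence.* The functor $\mathcal U_p\to\mathcal Y_p$ is a cartesian fibration. As in Step 1, its fibre over $(A,\sigma)$ coreflects onto $\mathrm{Fact}(A\times[p],\sigma)$. Every edge of $\sigma$ is reduced or has weight less than $w$. So the fibre is weakly contractible by Lemmas 4.2.4 and 4.2.5 and the induction on $w$.

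*Step 4: the bottom map is an $L_w$-equivalence.* Small labellings are thin, so by Observation 4.2.2 we may regard them as labellings in $Y_p$. The bottom map therefore factors through a map $|\mathcal Y_\bullet|\to Y_\bullet(S)^{\le w}$.

The fibre of this map over $y\in Y_p(S)$ is the classifying space of the category of active maps $(S,y)\rightsquigarrow(A,y')$ with $y'$ small. This category contains $\mathrm{Fact}(S,y)$, formed in the $(n-1)$-dimensional cell complex $Y_p$, as a full subcategory. The comma categories of the inclusion are the categories $\mathrm{Fact}(A,y')$. By the induction on $n$ and 2.1.1(c), the fibre is contractible. Thus $|\mathcal Y_\bullet|\simeq Y_\bullet(S)^{\le w}$, and we conclude by Proposition 4.1.2 and Lemma 2.2.2.

*Step 5: the top map is an $L_w$-equivalence.* For $T\in\mathcal Z$ and an interval $J\subset[q(T)]$, let $\Phi_T(J)$ be the classifying space of the cones in $\mathcal A$ over $T|_J$ whose pulled back labelling is small. The functor $\mathcal U_p\to\mathcal Z$ is a cocartesian fibration. By 3.1.1 and 2.1.1(b), the top map is the colimit over $T\in\mathcal Z$ of the maps
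$$H_{\Phi_T}\to(\Delta^{q(T)})^{\le w}.$$
If $J$ has weight greater than $w$, there are no small cones. If $J$ has weight at most $w$ and length $0$ or $1$, there is a terminal small cone. Its apex is the regular slice or the singular slice of $T|_J$, respectively, which is small because $T$ is reduced. So Lemma 2.2.3 applies to each $T$, and $L_w$-equivalences are closed under colimits.

By two-out-of-three, the right map of the square is an $L_w$-equivalence. Its source and target are $w$-Segal, so it is an equivalence. ∎

### 4.3 Manifold Diagrams

We now describe the trusses that carry reduced labellings, without reference to any cell complex.

**4.3.1 Definition.** A *degree function* on an $n$-truss $T$ assigns to each point a number $0\le d(x)\le s(x)$. We call $T$ *$m$-simple* if each of its $m$-slices satisfies:

1. It contains exactly one point $y$ of degree at least $m$, and $d(y)=m$.
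2. For each $j<m$, the point $y$ is the only point of degree at least $j$ in its $j$-slice.

An *$n$-manifold diagram* is a truss with a degree function such that $T_x$ is $d(x)$-simple for every point $x$. A *map of diagrams* $f:X\to T$ is a map of trusses such that $T_{f,x}$ is $d(x)$-simple for every $x\in X$. An *isotopy* is an active map of diagrams.

The degree of a point is the codimension of its stratum. The first condition says that a stratum of codimension $m$ continues uniquely from one $m$-slice to the next. The second prevents other strata from detaching from it.

**4.3.2 Lemma.** *Let $\mu\in C(T)$ be reduced. Then $\mathrm{comp}(\mu)$ is a generator of degree $m$ if and only if $T$ is $m$-simple for the degree function of $\mu$.*

*Proof.* We use induction on $n$. The weight of $\mu$ is the number of points of degree $n$. If it is at least $2$, neither condition holds.

Suppose that the weight is $0$. Neither condition holds for $m=n$. All edges are degenerate, so every slice carries a reduced labelling in $B$. These labellings all have the same composite, and $\mathrm{comp}(\mu)$ is its identity. For $m<n$, the truss $T$ is $m$-simple if and only if all its slices are, so the induction hypothesis applies.

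Suppose that the weight is $1$. Then only $m=n$ is possible in either condition. Let $S_i$ contain the point of degree $n$. The other edges are degenerate, so $\mathrm{comp}(\mu)$ is the composite of the edge on $S_i$. View this edge as a reduced labelling in $Y_1$. By Proposition 4.1.3(2), $\mathrm{comp}(\mu)$ lies in $G$ if and only if the composite in $Y_1$ is a generator of degree $n-1$. By induction, this holds if and only if $S_i$ is $(n-1)$-simple for $\min(d,n-1)$. That is exactly the condition that $T$ be $n$-simple. ∎

**4.3.3 Corollary.** *The degree function of a reduced labelling $\mu\in C(T)$ makes $T$ a manifold diagram. For a manifold diagram $X$ and a map of trusses $f:X\to T$, the labelling $f^*\mu$ is reduced with the degree function of $X$ if and only if $f$ is a map of diagrams.*

*Proof.* The label of $f^*\mu$ at $x$ is the composite of $\mu$ restricted to $T_{f,x}$. Apply Lemma 4.3.2. ∎

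**4.3.4 Proposition.** *For every manifold diagram $T$, the space of reduced labellings in $\Omega$ with the degree function of $T$ is contractible.*

*Proof.* First, $G_m(\Omega)\to\mathrm{Par}_k(\Omega)$ is a monomorphism for $m\le k\le n$. It is an equivalence for $k=m$. If it is a monomorphism for $k$, then $G_m\simeq G_m\times_{\mathrm{Par}_k}G_m$, which is a union of components of $\mathrm{Par}_{k+1}$.

Now use induction on $n$, and put $B=\Omega_0$. The regular slices of $T$ are manifold diagrams, so they have essentially unique labellings in $B$. Fix a singular slice $S$, and let $r^-,r^+\in B(S)$ be the restrictions of the labellings of its two neighbours. By (1), it suffices to show that the space of edges from $r^-$ to $r^+$ with label in $G_{d(x)}$ at each point $x$ is contractible.

Apply Lemma 3.2.3 to $\Omega_1\to B\times_{B^\flat}B$. It shows that an edge from $r^-$ to $r^+$ consists of a path between their images in $B^\flat(S)$, together with an $n$-cell from $r^-(x)$ to $r^+(x)$ for each vertex $x$.

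Whenever $d(x)<n$, both regular slices of $T_x$ are $d(x)$-simple. Hence $r^\pm(x)\in G_{d(x)}$ by Lemma 4.3.2. In particular, the condition on the edge holds automatically at the points that are not vertices.

Since $G_{n-1}(B)=\mathrm{Par}_{n-1}(B)$, Lemma 3.2.3 identifies $B^\flat(S)$ with the labellings in $B$ that have a generator of degree $n-1$ at every vertex. Under this identification, the images of $r^-$ and $r^+$ are reduced labellings with the same degree function. By induction and Corollary 4.3.3, the space of paths between them is contractible.

It remains to choose, at each vertex $x$, a point in the fibre of $G_{d(x)}\to\mathrm{Par}_n$ over $(r^-(x),r^+(x))$. If $d(x)=n$, this map is an equivalence. If $d(x)<n$, it is the inclusion of $G_{d(x)}\times_{\mathrm{Par}_{n-1}}G_{d(x)}$, which contains the given pair. In both cases the fibre is contractible. ∎

**4.3.5 Corollary.** *Manifold diagrams and their maps form an ordinary category $\mathbb M^n$. It is equivalent to the full subcategory of reduced labellings in the category of elements of $\Omega\in\mathrm P(\mathbb T^n)$.*

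*Proof.* The space of labelled maps $(X,\lambda)\to(T,\mu)$ is the disjoint union, over $f:X\to T$, of the spaces of paths from $f^*\mu$ to $\lambda$. By Corollary 4.3.3 and Proposition 4.3.4, such a space is contractible when $f$ is a map of diagrams and empty otherwise. ∎

### 4.4 Conduché Maps

**4.4.1 Lemma.** *Every map $\varphi:C\to C'$ in $\mathrm{Cell}_n$ is Conduché. Moreover, a cell of $C$ is a generator if its image is one.*

*Proof.* By Theorem 4.2.3, every $n$-cell of $C$ is the composite of a reduced labelling. Since $\varphi$ preserves reduced labellings and their degrees, the second claim follows from Lemma 4.3.2.

For the first claim, the induced maps $B\to B'$ and $Y_1\to Y_1'$ are Conduché by induction. We use Lemma 3.2.6 for both. As $\varphi$ preserves weights, the lifts of a thin edge along $\varphi$ are its lifts along $Y_1\to Y_1'$.

Let $f:X\rightsquigarrow T$ and $\mu\in C'(T)$ be such that all singular slices of $X$ and $T$ carry thin edges. We claim that $\mathrm{Lift}(\mu)\to\mathrm{Lift}(f^*\mu)$ is an equivalence. By (1) and the Conduché property of $B\to B'$, we may cut $T$ at the images of the regular slices of $X$ and assume that $X=S\times[1]$. Factor $f$ as
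$$S\times[1]\rightsquigarrow S\times[q]\rightsquigarrow T,$$
where $q$ is the length of $T$. The labelling of $S\times[q]$ is thin.

The second map induces an equivalence on lifts, by (1) and the Conduché property of $B\to B'$ and $Y_1\to Y'_1$. For the first map, consider the long edge map $C_q\to C_1$. By the Segal condition and Proposition 4.1.3(1), it is an equivalence on lower cells and on top cells of weight $0$. Over top cells of weight $1$, it is a trivial covering with one sheet for each of the $q$ edges. The same holds for $C'$, and $\varphi$ preserves the sheets. Lemma 3.2.3 now proves the claim.

Let $\lambda\in C'(X)$ be arbitrary. The lifts of a reduced labelling are reduced, so Theorem 4.2.3 for $C$ gives
$$\mathrm{Lift}(\lambda)\simeq\operatorname*{colim}_{(T,\mu)\in\mathrm{Fact}(X,\lambda)^{\mathrm{op}}}\mathrm{Lift}(\mu).$$
The transition maps are equivalences by the claim, and the indexing category is weakly contractible. Hence every map $\mathrm{Lift}(\mu)\to\mathrm{Lift}(\lambda)$ is an equivalence. Given any labelled active map $X\rightsquigarrow X'$, choose a reduced factorisation of $X'$ and apply two-out-of-three. ∎

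**4.4.2 Lemma.** *Let $D\to C'$ be a Conduché map from an $n$-fold Segal space to a cell complex. Then $D$ is a cell complex whose generators are the cells lying over generators.*

*Proof.* By induction, $D_0$ is such a cell complex. Let $G\subset c_n(D)$ be the preimage of $G_n(C')$, and consider the induced map $\psi:C=D_0[G]_n\to D$. The composite $C\to C'$ preserves generators, so Lemma 4.4.1 applies to it.

The map $\psi$ is an equivalence on cells of dimension less than $n$ and on the $n$-cells over $G_n(C')$. It is also an equivalence on the $n$-cells over identities, since by the Conduché property these are the identities in both $C$ and $D$.

By Lemma 3.2.3, $\psi$ therefore induces an equivalence on the lifts of every reduced labelling in $C'$. By Lemma 3.2.6, it does so on the lifts of its composite. Every $n$-cell of $C'$ is such a composite, so $\psi$ is an equivalence. ∎

### 4.5 Free $(\infty,n)$-Categories from Diagrammatic Computads

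The next two definitions are those of [Hei24, §4.4], applied to $\mathbb M^n$.

**4.5.1 Definition.** A presheaf $\Sigma$ on $\mathbb M^n$ is a *diagrammatic $n$-computad* if it satisfies:

1. **Isotopy:** $\Sigma$ sends isotopies to equivalences.
2. **Sheaf:** $\Sigma(T)\simeq\lim_{x\in T}\Sigma(T_x)$ for every diagram $T$.

These presheaves form an accessible localisation $\mathrm{Cptd}_n$ of $\mathrm P(\mathbb M^n)$.

**4.5.2 Construction.** Let $t:\mathbb M^n\to\mathbb T^n$ forget the degrees, and put $\mathbb D(\Sigma)=\boxplus^*t_!\Sigma$. By passing to images, we may compute the left Kan extension over active maps:
$$\mathbb D(\Sigma)(k)\simeq\operatorname*{colim}_{\boxplus k\,\rightsquigarrow\,T}\Sigma(T).$$
For $k=(1,\dots,1)$, this is the classifying space of $\Sigma$-labelled manifold diagrams and their isotopies.

**4.5.3 Theorem.** *Let $n\ge0$.*

1. *For every diagrammatic $n$-computad $\Sigma$, the $n$-simplicial space $\mathbb D(\Sigma)$ is a complete $n$-fold Segal space.*
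2. *The functor $\mathbb D$ is an equivalence $\mathrm{Cptd}_n\simeq\mathrm{Cell}_n$. Its inverse sends $C$ to the presheaf $\Sigma_C$ of reduced labellings in $C$.*
3. *An $n$-fold Segal space admits the structure of a cell complex if and only if it admits a Conduché map to $\Omega\simeq\mathbb D(*)$.*
4. *$\mathrm{Cptd}_n$ is equivalent to a presheaf $\infty$-category, and $\mathbb D:\mathrm{Cptd}_n\to\mathrm{Cat}_{(\infty,n)}$ has a right adjoint.*

*Proof.* Let $\mathcal E$ be the category of elements of $\Omega\in\mathrm P(\mathbb T^n)$, so that $\mathrm P(\mathcal E)\simeq\mathrm P(\mathbb T^n)_{/\Omega}$. Corollary 4.3.5 gives a fully faithful functor $i:\mathbb M^n\to\mathcal E$. The presheaf on $\mathbb T^n$ underlying $i_!\Sigma$ is $t_!\Sigma$. Passing to images gives
$$(i_!\Sigma)(X,\lambda)\simeq\operatorname*{colim}_{T\in\mathrm{Fact}(X,\lambda)^{\mathrm{op}}}\Sigma(T).\tag{2}$$

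*From cell complexes to computads.* Regard a cell complex $C$ as a presheaf on $\mathcal E$ through its map to $\Omega$, and put $\Sigma_C=i^*C$. By Lemma 4.4.1, $\Sigma_C(T)$ is the space of reduced labellings in $C$ with the degree function of $T$. It satisfies the isotopy condition by Lemmas 4.4.1 and 3.2.6, and the sheaf condition by Lemma 3.2.4.

The fibre of the counit $i_!\Sigma_C\to C$ over $\lambda\in C(X)$ is $|\mathrm{Fact}(X,\lambda)|$. So the counit is an equivalence by Theorem 4.2.3, and $\mathbb D(\Sigma_C)\simeq C$. Since $i_!$ is fully faithful, the maps $\Sigma_C\to\Sigma_{C'}$ are the maps $C\to C'$ over $\Omega$. These are the generator-preserving maps, because generators are detected in $\Omega$ and $\Omega$ is terminal in $\mathrm{Cell}_n$. Hence $C\mapsto\Sigma_C$ is fully faithful.

*From computads to cell complexes.* Let $\Sigma$ be a diagrammatic computad, and put $F=i_!\Sigma$. The diagram in (2) consists of equivalences and has a weakly contractible indexing category. So $\Sigma(T)\to F(X,\lambda)$ is an equivalence for every reduced factorisation $T$ of $\lambda$. By two-out-of-three, $F$ inverts all active maps in $\mathcal E$.

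Let $X$ be a grid, cut as in Observation 3.1.5. Given $\lambda\in\Omega(X)$, choose a reduced factorisation $X\rightsquigarrow T$. The images $T'$, $T''$ and $T'''$ are reduced factorisations of the restrictions of $\lambda$. They are upwards closed in $T$, so the sheaf condition gives
$$\Sigma(T)\simeq\Sigma(T')\times_{\Sigma(T''')}\Sigma(T'').$$
Thus the Segal maps of $D=\mathbb D(\Sigma)$ are equivalences on the fibres over $\Omega$. As $\Omega$ is Segal, $D$ is Segal in each variable. The constancy conditions ask that certain degeneracy maps be equivalences. These maps are induced by active maps of grids, so they are base changes of the corresponding equivalences for $\Omega$.

Therefore $D\in\mathrm{Seg}_n$ and $D\to\Omega$ is Conduché. By Lemma 4.4.2, $D$ is a cell complex. The unit $F\to\boxplus_*\boxplus^*F=D(-)$ is an equivalence on grids, and both sides invert the active maps of $\mathcal E$. Every truss receives an active map from a grid, so the unit is an equivalence. Hence $\Sigma\simeq i^*F\simeq\Sigma_D$.

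This proves (2). Part (1) follows by Proposition 4.1.3(4), and part (3) by Lemmas 4.4.1 and 4.4.2.

*The presheaf property.* By 2.3.3 and induction, colimits in $\mathrm{Cell}_n$ are computed on the spaces of generators. The universal property in Definition 2.3.2 shows that the functor to $\mathrm{Cat}_{(\infty,n)}$ preserves them. Since $\mathrm{Cptd}_n$ is presentable, this functor has a right adjoint.

For $g\in G_m(\Omega)$, let $\mathrm{ev}_g(C)$ be the fibre of $G_m(C)\to G_m(\Omega)$ over $g$. These functors preserve colimits and are jointly conservative. Choose a reduced factorisation $T$ of $g$. Lemma 4.4.1 gives $\mathrm{ev}_g(C)\simeq\Sigma_C(T)$. So $\mathrm{ev}_g$ is corepresented by the reflection $P_g\in\mathrm{Cptd}_n$ of the presheaf represented by $T$.

Let $\mathcal P$ be the full subcategory on the objects $P_g$. The restricted Yoneda functor $\mathrm{Cptd}_n\to\mathrm P(\mathcal P)$ is conservative, preserves colimits and has a left adjoint. The unit is an equivalence on representables, hence on all presheaves. The adjunction is therefore an equivalence. ∎

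**4.5.4 Example.** Let $n=3$. Let $C$ have one object, one generator $x$ of degree $2$ with trivial boundary, and one generator $m:xx\to x$ of degree $3$. Let $T$ be an atom with two incoming wires and one outgoing wire.

Then $\Sigma_C(T)$ is a fibre of the map $\{m\}\to\mathrm{Par}_3(\Omega)$. The component of $\mathrm{Par}_3(\Omega)$ that contains $m$ is the weight $2$ part of the free $E_2$-algebra on a point. This is the space of unordered pairs of distinct points in the plane, which is a circle. So $\Sigma_C(T)\simeq\mathbb Z$, and its points are the composites of $m$ with the powers of the braiding.

The deformation that slides a crossing into the vertex is excluded in [Hei24, §4.2.3], because it would force $m$ to be commutative if the label stayed fixed. In $\mathbb M^3$ this deformation is an isotopy. It shifts the label by one power of the braiding and so imposes no relation on $m$.

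## References

- [AH14] D. Ayala, R. Hepworth. *Configuration spaces and $\Theta_n$.* Proc. Amer. Math. Soc. 142 (2014).
- [BS23] S. Barkan, J. Steinebrunner. *Segalification and the Boardman–Vogt tensor product.* arXiv:2301.08650.
- [Cam23] T. Campion. *An $(\infty,n)$-categorical pasting theorem.* arXiv:2311.00200.
- [Cha26] C. Chanavat. *A strengthened $(\infty,n)$-categorical pasting theorem.* arXiv:2603.22242.
- [CJ95] A. Carboni, P. Johnstone. *Connected limits, familial representability and Artin glueing.* Math. Structures Comput. Sci. 5 (1995).
- [DD21] C. Dorn, C. L. Douglas. *Framed combinatorial topology.* arXiv:2112.14700.
- [DD22] C. Dorn, C. L. Douglas. *Manifold diagrams and tame tangles.* arXiv:2208.13758.
- [DFMRV22] C. J. Dean, E. Finster, I. Markakis, D. Reutter, J. Vicary. *Computads for weak $\omega$-categories as an inductive type.* arXiv:2208.08719.
- [DK80] W. G. Dwyer, D. M. Kan. *Calculating simplicial localizations.* J. Pure Appl. Algebra 18 (1980).
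- [FM22] S. Forest, S. Mimram. *Free precategories as presheaf categories.* arXiv:2211.16099.
- [Gue18] L. Guetta. *Polygraphs and discrete Conduché $\omega$-functors.* arXiv:1812.05332.
- [Hei24] L. Heidemann. *Manifold diagrams for higher categories.* DPhil thesis, Oxford. arXiv:2411.04870.
- [Hen17] S. Henry. *Non-unital polygraphs form a presheaf category.* arXiv:1711.00744.
- [JS91] A. Joyal, R. Street. *The geometry of tensor calculus, I.* Adv. Math. 88 (1991).
- [Lou24] F. Loubaton. *Categorical theory of $(\infty,\omega)$-categories.* arXiv:2406.05425.
- [Lur09] J. Lurie. *Higher Topos Theory.* Princeton University Press, 2009.
- [MZ08] M. Makkai, M. Zawadowski. *The category of 3-computads is not cartesian closed.* J. Pure Appl. Algebra 212 (2008).
- [Rez01] C. Rezk. *A model for the homotopy theory of homotopy theory.* Trans. Amer. Math. Soc. 353 (2001).
- [RV19] D. Reutter, J. Vicary. *High-level methods for homotopy construction in associative $n$-categories.* LICS 2019.
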